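# A single risk approach to competing risks with an unknown copula and nonparametric margins

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dependent competing risks models are usually identified through the functional form of the margins or the copula. We consider a model in which both margins are nonparametric and the copula is an unknown real analytic function. This includes the Gaussian, Student and standard Archimedean copulas, their mixtures and all correlated frailty models. A continuous covariate that is excluded from the risk of interest identifies the whole model if and only if it affects overall survival at some duration. Its support can be arbitrarily small. A nonparametric index model for one risk can replace the exclusion restriction, and a Cox model with a binary covariate is identifiable for generic censoring. We give a consistent estimator of the model. Under quantitative analyticity conditions we determine the minimax rate for the latent survival function up to logarithmic factors and attain it with an explicit estimator.

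## 1 Introduction

Duration analysis is often concerned with one type of exit, while spells can also end for other, related reasons. Let $T$ be the duration of interest and $C$ the competing duration, with survival functions $S$ and $R$ and copula $K$. The data contain only $X=\min\{T,C\}$ and the type of exit, and these do not determine $S$ (Tsiatis, 1975). Lo and Wilke (2022) propose to restrict only the risk of interest and to leave $R$ unspecified. They assume a parametric or proportional hazards (PH) model for $S$ and a known one-parameter Archimedean family for $K$. A researcher who does not know $R$ will rarely know the copula family either, so it matters whether these functional forms are needed.

We show that they are not. With one continuous covariate that shifts $C$ but not $T$, the functions $S$, $R$ and $K$ are jointly identifiable among all margins and all analytic copulas. The copula need not be Archimedean, symmetric or finite dimensional, and $R$ need not even be continuous.

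The literature has followed three routes. The first assumes that $K$ is known and recovers the margins by the copula-graphic method (Zheng and Klein, 1995; Rivest and Wells, 2001). The dependence is then chosen by the researcher.

The second models the margins. Czado and Van Keilegom (2023), Wang (2023), Deresa and Van Keilegom (2024) and Lo and Wilke (2022) identify the parameter of a given copula family; see Crommen et al. (2025) for a review. Jimenez and Laverny (2026) identify an Archimedean generator when both margins are parametric. Heckman and Honoré (1989) and Abbring and van den Berg (2003) permit general dependence, but need multiplicative covariate effects on both risks and conditions at duration zero.

The third uses exclusion restrictions and keeps the margins nonparametric. Hiabu et al. (2025) identify the parameter of an Archimedean family from two exclusions. Shih et al. (2026) leave the copula unspecified and identify ratios of covariate effects, but not $S$ or $K$. The closest result to ours is by Tedesco (2026), who identifies an unknown Archimedean generator and both margins from one exclusion. He allows nonanalytic generators and categorical covariates, so our result does not contain his. His argument relies on the additive form of Archimedean copulas, which rules out the Gaussian copula and general correlated frailties.

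We borrow two ideas. Tedesco (2026) treats overall survival as a regressor for the cause-specific hazard. Analytic continuation replaces large support in Abbring and van den Berg (2003) and, for sample selection, in Arellano and Bonhomme (2017). In the selection model, one argument of the copula is an observed propensity score. Here both arguments are unknown functions of time, and the covariate may act during only a short part of the follow-up.

The paper makes four contributions.

- (i) We give a necessary and sufficient condition for identifiability under one exclusion restriction (Proposition 1). It involves only the observable overall survival.
- (ii) We give the corresponding condition without an exclusion restriction, when one risk follows an index model with unknown index and link (Proposition 2).
- (iii) We show that the two designs of Lo and Wilke (2022), no covariate and a binary covariate, identify an arbitrary analytic copula for generic $R$ (Proposition 3).
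- (iv) We construct a consistent estimator of the model (Proposition 4) and find the minimax exponent for $S$ (Proposition 5).

Section 2 sets out the model, Section 3 treats identifiability and Section 4 estimation. Proofs and counterexamples are in the Supplementary Material.

## 2 The model

We describe in turn the observables, the copula and the margins.

### 2.1 Competing risks

Let $T>0$ and $C\ge 0$, where infinite values are allowed. Put $\delta=1\{T<C\}$ and let $Z$ be a covariate with values in a subset $\mathcal Z$ of Euclidean space. Follow-up covers $[0,\bar t)$ with $0<\bar t\le\infty$, and all functions of time are considered on this interval. Write $F=1-S$ and $\Lambda=-\log S$. The overall survival and the cumulative incidence,
$$\pi(t|z)=\Pr(X>t\mid z),\qquad I(t|z)=\Pr(X\le t,\delta=1\mid z),$$
are treated as known for all $z\in\mathcal Z$.

A *structure* is a triple $(S,R,K)$. Two structures are *equivalent* if they generate the same $\pi$ and $I$. A structure is *identifiable* under a set of assumptions if no other structure that satisfies them is equivalent to it. Copulas are compared on the entire unit square, even when $\bar t$ is finite.

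### 2.2 Copula model

**Assumption 1.** (i) There is a copula $K$, not depending on $z$, such that
$$\Pr(T>t,C>c\mid z)=K(S(t|z),R(c|z)).\tag{1}$$
(ii) On $\{(u,v)\in(0,1)^2:K(u,v)>0\}$, $K$ is real analytic and its partial derivatives $K_1$ and $K_2$ are positive.

Part (i) is also used by Lo and Wilke (2022) and Tedesco (2026). Part (ii) imposes nothing on the boundary of the square, so tail dependence is allowed. It holds for the Clayton family, including negative dependence. It also holds for the Gaussian, Student, Frank, Gumbel, Joe, Plackett and Bernstein copulas, and for their rotations and finite mixtures. Because it contains the Bernstein copulas, the class is dense in the set of all copulas.

Let $\Delta=\{(u,p):0<p<u<1\}$. For $(u,p)\in\Delta$ let $v(u,p)$ solve $K(u,v)=p$, and define
$$Q(u,p)=K_1(u,v(u,p)),\qquad Q(u,u)=1.\tag{2}$$
This is the probability that a failure is observed when it occurs at latent survival $u$ and overall survival $p$.

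**Lemma 1.** *Under Assumption 1:*

*(i) $Q$ is positive and analytic on $\Delta$, and $Q(u,\cdot)$ is nondecreasing on $(0,u]$.*

*(ii) A $C^1$ curve $(u,p(u))$ in $\Delta$ solves $p'=Q(u,p)$ if and only if $p(u)=K(u,v)$ for a constant $v$.*

*(iii) The values of $Q$ on any nonempty open subset of $\Delta$ determine $K$.*

### 2.3 Marginal survival model

**Assumption 2.** For every $z$, $S(\cdot|z)$ is continuous and strictly decreasing with $S(0|z)=1$, $R(\cdot|z)$ is nonincreasing and right-continuous, and $\pi(t|z)>0$ for $t<\bar t$.

No densities are required, and the censoring time may have atoms.

**Lemma 2.** *Under Assumptions 1 and 2:*

*(i) The cumulative incidence is*
$$I(t|z)=\int_0^tQ(S(s|z),\pi(s|z))\,dF(s|z).\tag{3}$$

*(ii) Equivalent structures with the same copula coincide.*

*(iii) Let $\psi(u)=u^{-\theta}-1$ with $\theta>0$ (Clayton) or $\psi(u)=(\log u)^2$ (Gumbel). Every structure is equivalent to one with copula $\psi^{-1}(\psi(u)+\psi(v))$ and margin $\tilde S$ given by*
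$$\psi(\tilde S(t|z))=-\int_0^t\psi'(\pi(s|z))\,dI(s|z).\tag{4}$$

Parts (ii) and (iii) are the results of Zheng and Klein (1995) and Rivest and Wells (2001), adapted to our assumptions. All lemmas and propositions are proved in Supplementary Material S.I.

## 3 Identifiability

Take two equivalent structures $(S,R,K)$ and $(\tilde S,\tilde R,\tilde K)$. Fix $z$, drop it from the notation, and put $g=\tilde S\circ S^{-1}$ and $p(u)=\pi(S^{-1}(u))$. By (3), the two structures satisfy
$$Q(u,p)=\tilde Q(g(u),p)\,g'(u)\tag{5}$$
along the curve $p=p(u)$. The next lemma is the main step. If (5) also holds off this curve during any period, however short, then the structures are the same.

**Lemma 3.** *Let both structures satisfy Assumptions 1 and 2.*

*(i) The function $g$ is absolutely continuous and (5) holds at $p=p(u)$ for almost every $u$. Moreover, $R(t)<1$ if and only if $\tilde R(t)<1$.*

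*(ii) Let $J$ be a nonempty open time interval on which $R<1$. Suppose that for almost every $u\in S(J)$, (5) holds for all $0<p<\min\{u,g(u)\}$. Then $K=\tilde K$, and the margins coincide for all $t$ and all $z$.*

### 3.1 Nonparametric model with an excluded covariate

**Assumption 3 (Exclusion).** $S(t|z)=S(t)$, the set $\mathcal Z$ is connected, and $R(t|z)$ is continuous in $z$ for each $t$.

**Proposition 1.** *Under Assumptions 1–3, $(S,R,K)$ is identifiable if and only if $\pi(t|z)$ depends on $z$ for at least one $t<\bar t$.*

The covariate need not have a monotone effect or act at short durations, and it need not make censoring rare for any subpopulation. Further covariates can be conditioned on. They may then affect $S$, $R$ and $K$ in any way.

As an illustration, take the correlated frailty model
$$\Pr(T>t,C>c\mid z)=E\exp\{-V_1a(t)-V_2b(c,z)\},$$
where $(V_1,V_2)$ has any distribution on $(0,\infty)^2$ and is independent of $Z$. Assumption 1 holds automatically, because Laplace transforms and their marginal inverses are analytic. Under the condition of Proposition 1, the joint law of $(T,C)$ is therefore identified over the follow-up. In contrast to Abbring and van den Berg (2003), this requires neither proportional hazards nor finite frailty means.

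### 3.2 Nonparametric index model

We now let all covariates affect both risks.

**Assumption 4 (Index model).**

(i) $S(t|z)=G(t,\mu(z))$ for unknown functions $G$ and $\mu$, and $F(t|z)/F(t|z')\to1$ as $t\downarrow0$ only if $\mu(z)=\mu(z')$.

(ii) For every $z$, $R(0|z)=1$ and $I(t|z)/F(t|z)\to1$ as $t\downarrow0$.

(iii) The level sets of $\mu$ are connected, and $R(t|\cdot)$ is continuous on each of them.

Part (i) covers the Cox model, the proportional odds model and the mixed PH model with finite mean. It also covers the Weibull, log-logistic and log-normal accelerated failure time models. The researcher need not know which of them applies.

Part (ii) says that very early failures are rarely censored. It follows from $\Pr(T\le t,C\le t\mid z)=o(F(t|z))$. Given $R(0|z)=1$, this is true in the frailty model if $EV_1<\infty$. It is also true if $K$ has no upper tail dependence and $1-R=O(F)$ at zero. The level sets in part (iii) are connected when $\mu$ is linear and $\mathcal Z$ is convex.

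**Proposition 2.** *Under Assumptions 1, 2 and 4, $(S,R,K)$ is identifiable if and only if $\pi(t|z)\ne\pi(t|z')$ for some $t$ and some $z,z'$ with $\mu(z)=\mu(z')$.*

Identification thus fails only when the competing risk depends on the covariates through the same index as the risk of interest. The limit at zero, familiar from Heckman and Honoré (1989), is used only to find the level sets of $\mu$.

### 3.3 Models without a continuous covariate

With finitely many covariate values, (5) is available on only finitely many curves. This suffices unless the curves are special. We give $C^\infty(J)$ the topology of uniform convergence of each derivative. A subset is meagre if it is a countable union of nowhere dense sets.

**Proposition 3.** *Let Assumptions 1 and 2 hold.*

*(a) Consider the model without covariates in which $S$ is analytic on $(0,\bar t)$. A structure is identifiable if there is a nonempty open interval on no subinterval of which $R$ is analytic.*

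*(b) Consider the model with $\mathcal Z=\{0,1\}$, $S(t|1)=S(t|0)^{\exp\beta}$ and Assumption 4(ii). Fix $K$, $\beta$, $S(\cdot|0)$ and $R(\cdot|0)$. Suppose the last two are $C^\infty$ on a nondegenerate compact interval $J\subset(0,\bar t)$, with $S'(t|0)<0$ and $R(t|0)<1$ there. Then there is a meagre set $\mathcal M\subset C^\infty(J)$ such that the structure is identifiable whenever the restriction of $R(\cdot|1)$ to $J$ lies in $C^\infty(J)\setminus\mathcal M$.*

Part (a) includes exponential, Weibull, log-logistic, log-normal and Gompertz margins. Both parts are qualitative. The exceptional cases include simple parametric models, so a continuous covariate remains preferable in practice.

### 3.4 The role of the assumptions

Supplementary Material S.II gives three counterexamples.

1. Proposition 1 fails if $\mathcal Z$ is replaced by a finite set of any size. The same example shows that $\mathcal M$ in Proposition 3(b) cannot always be taken empty.
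2. Proposition 1 fails if analyticity is weakened to infinite differentiability.
3. Proposition 2 fails without Assumption 4(ii), even for the Cox model.

In each case $S$ itself is not identified.

## 4 Estimation

Let $(X_i,\delta_i,Z_i)$, $i=1,\dots,n$, be a random sample followed until $\bar t<\infty$. Throughout this section Assumptions 1–3 hold and $Z$ has support $[0,1]$.

### 4.1 Minimum distance estimation

Let $\mathcal C$ be a uniformly closed family of copulas that satisfy Assumption 1(ii). One example is the union of the Gaussian, Student, Clayton, Frank and Gumbel families with parameters in compact sets. Another is the family of all frailty copulas with $(V_1,V_2)$ in a fixed compact subset of $(0,\infty)^2$.

For a constant $L$, let $\Theta$ contain the structures with $K\in\mathcal C$, $\pi\ge1/L$, difference quotients of $F$ in $[1/L,L]$, and $R$ Lipschitz in $(t,z)$ with constant $L$. Let $\hat\vartheta$ minimise
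$$\frac1n\sum_{i=1}^n\int_0^{\bar t}\Big[\big(1\{X_i>t\}-\pi_\vartheta(t|Z_i)\big)^2+\big(\delta_i1\{X_i\le t\}-I_\vartheta(t|Z_i)\big)^2\Big]dt$$
over $\vartheta=(S,R,K)\in\Theta$.

**Proposition 4.** *Suppose the true structure lies in $\Theta$ and $\pi(t|z)$ depends on $z$ for some $t$. Then all three components of $\hat\vartheta$ are consistent in the supremum norm.*

### 4.2 An extrapolated Nelson–Aalen estimator

The function $S$ can also be estimated without estimating $K$ or $R$. Put
$$q_t(p)=S(t)\,Q(S(t),p)/p .$$
By (3), the cause-specific hazard satisfies
$$\frac{dI(t|z)}{\pi(t|z)}=q_t(\pi(t|z))\,d\Lambda(t),\qquad q_t(S(t))=1.\tag{6}$$
At each duration we therefore regress the cause-specific hazard on overall survival. Evaluating the regression at $p=S(t)$ gives the latent hazard. This point is unknown, but it can be estimated from earlier durations. The regression at each failure time is as in Aalen (1989).

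Split $[0,1]$ into $m=\lceil n^{1/3}\rceil$ equal bins. In bin $j$, let $\hat\pi_j(t)$ be the fraction of units with $X_i\ge t$, and let $\hat A_j$ be the Nelson–Aalen estimator for the risk of interest. Both are zero for an empty bin. Put $\hat d=\hat\pi_1-\hat\pi_m$. Fix a degree $k$ and a number $r>1$, and write $x_r=(r+1/r)/2$. Define recursively over the failure times
$$\hat\Lambda(t)=\sum_{j=1}^m\int_0^t\hat w_j(s)\,d\hat A_j(s),\qquad \hat S(t)=\exp(-\max\{\hat\Lambda(t),0\}).\tag{7}$$

If $\hat d(t)\le n^{-1/4}$, the weights are $\hat w_j(t)=1/m$. Otherwise let $\hat p(t)$ be the projection of $\hat S(t-)$ on the interval
$$\big[\hat\pi_m(t),\ \hat\pi_m(t)+(1+x_r+k^{-2})\hat d(t)/2\big].\tag{8}$$
The weights are then those for which $\sum_j\hat w_j(t)y_j$ is the value at $\hat p(t)$ of the least squares polynomial of degree $k$ fitted to the points $(\hat\pi_j(t),y_j)$. Equal weights are used if the fit is not unique.

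### 4.3 Large sample properties

The rate depends on how far one must extrapolate and on how far $q_t$ is analytic. Define
$$D(t)=1-\pi(t|1),\qquad d(t)=\pi(t|0)-\pi(t|1),\qquad x_t(p)=\frac{2p-\pi(t|0)-\pi(t|1)}{d(t)}.$$
Let $\mathcal E_\rho$ be the open complex ellipse with foci $\pm1$ whose semi-axes sum to $\rho$.

**Assumption 5.** For constants $L$ and $1<r<\rho$, and all $t\in(0,\bar t)$:

(i) $Z$ has a density of at least $1/L$, and $\pi(t|z)\ge1/L$.

(ii) $(z'-z)D(t)/L\le\pi(t|z)-\pi(t|z')\le L(z'-z)D(t)$ for $z<z'$.

(iii) $x_t(S(t))\le x_r$.

(iv) $q_t$ extends from $[\pi(t|1),S(t)]$ to a holomorphic function on $x_t^{-1}(\mathcal E_\rho)$ with $|q_t'|\le L$.

Part (ii) quantifies the relevance of $Z$. Under it, $x_t$ maps the observed range of $\pi(t|\cdot)$ onto $[-1,1]$, and (iii) holds for some $r$.

For the Frank copula, $q_t(p)$ is proportional to the entire function $(e^{\theta p}-1)/p$, so (iv) holds for every $\rho$ with a suitable $L$. For the Clayton copula $q_t(p)=(p/S(t))^\theta$, and (iv) holds if the ellipses stay away from zero. Part (iv) does not in general hold for Gaussian or Gumbel copulas, for which we prove only Proposition 4.

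Let $\mathcal P(r,\rho,L)$ be the class defined by Assumptions 1–3 and 5, and put
$$\kappa=\frac12\Big(1-\frac{\log r}{\log\rho}\Big).$$

**Proposition 5.** *(i) Let $k=\lceil\log n/(2\log\rho)\rceil$. There are constants $c$ and $\nu$ such that the estimator (7) satisfies, for all large $n$,*
$$\sup_{\mathcal P(r,\rho,L)}E\sup_{t<\bar t}|\hat S(t)-S(t)|\le c\,(\log n)^{\nu}\,n^{-\kappa}.$$

*(ii) Let $L$ be sufficiently large, given $r$, $\rho$ and $\bar t$. For every $t_0\in(0,\bar t)$ there is $c'>0$ such that, for all large $n$, every estimator $\check S$ satisfies*
$$\sup_{\mathcal P(r,\rho,L)}E|\check S(t_0)-S(t_0)|\ge c'(\log n)^{-2}\,n^{-\kappa}.$$

The exponent approaches the parametric value $1/2$ as $r\downarrow1$ or $\rho\to\infty$. The factor $1-\log r/\log\rho$ and the use of least squares polynomials come from Demanet and Townsend (2019), who extrapolate a single function from known design points. Proposition 5 shows that the exponent is unchanged when the design points are estimated, their range collapses at $t=0$, and the target point is the unknown $S(t)$ itself.

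## 5 Summary and Conclusion

The single risk approach does not depend on a parametric margin, a known copula family or the Archimedean form. For analytic copulas, one relevant continuous covariate that is excluded from the risk of interest identifies both margins and the entire copula. An index model for that risk can take the place of the exclusion. Under quantitative conditions the latent survival function can be estimated at a polynomial rate, and the estimator (7) has the optimal exponent.

The maintained restrictions are that the copula is analytic and does not vary with the identifying covariate. With discrete covariates our results are generic only. We have not studied confidence bands or finite sample performance.

# Supplementary Material

## S.I: Proofs

**Proof of Lemma 1.** (i) For $u\in(0,1)$, $K(u,\cdot)$ is continuous, runs from $0$ to $u$, and is strictly increasing where it is positive. Hence $v(u,p)$ is well defined, and it is analytic on $\Delta$ by the implicit function theorem. Monotonicity of $Q$ follows because $K_1\le1$ and $K_1$ is nondecreasing in $v$.

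(ii) Differentiating $K(u,v(u,p(u)))=p(u)$ gives $K_2\,\frac{d}{du}v(u,p(u))=p'(u)-Q(u,p(u))$, and $K_2>0$.

(iii) If $Q=\tilde Q$ on an open set, then $Q=\tilde Q$ on $\Delta$. Let $K(u_0,v)>0$ with $u_0,v<1$. By (ii), $K(u,v)=\tilde K(u,h)$ on $[u_0,1)$ for a constant $h$. Letting $u\to1$ gives $h=v$. So $K=\tilde K$ wherever $K>0$, and by symmetry wherever $\tilde K>0$. $\square$

**Proof of Lemma 2.** We omit $z$.

(i) Let $(U,V)$ have distribution function $K$. We may take $\{T>t\}=\{U<S(t)\}$ and $\{C>c\}=\{V<R(c)\}$. For almost every $u$, $\Pr(V\le v\mid U=u)=K_1(u,v)$ at all rational $v$. By continuity of $K_1$, $\Pr(V<v\mid U=u)=Q(u,K(u,v))$ for all $v\le 1$ with $K(u,v)>0$, and the conditional law has no atom at such $v$. Therefore
$$I(t)=\Pr\{U\ge S(t),\ V<R(S^{-1}(U))\}=\int_{S(t)}^1Q(u,\pi(S^{-1}(u)))\,du,$$
which is (3).

(ii) Suppose $\tilde S(t_1)<S(t_1)$. Let $t_0$ be the last time before $t_1$ at which the two functions agree, and put $u_0=S(t_0)$. For $u\in(S(t_1),u_0)$ we have $\tilde S^{-1}(u)<S^{-1}(u)$, so $\pi(\tilde S^{-1}(u))\ge\pi(S^{-1}(u))$. By Lemma 1(i),
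$$\int_{\tilde S(t_1)}^{u_0}Q(u,\pi(\tilde S^{-1}(u)))\,du>\int_{S(t_1)}^{u_0}Q(u,\pi(S^{-1}(u)))\,du.$$
Both sides equal $I(t_1)-I(t_0)$, a contradiction. By symmetry $S=\tilde S$. The equation $K(S,R)=\pi>0$ then determines $R$.

(iii) By (3), $I$ is continuous and strictly increasing. So (4) defines a continuous, strictly decreasing $\tilde S$. The measure $dI$ is at most the nonatomic part of $-d\pi$. By the chain rule, $\psi(\pi)-\psi(\tilde S)$ is therefore nonnegative and nondecreasing, and it is right-continuous. Define $\psi(\tilde R)$ to be this difference. The resulting structure has overall survival $\pi$. Since $\tilde Q(u,p)=\psi'(u)/\psi'(p)$, (3) and (4) show that its cumulative incidence is $I$. $\square$

**Proof of Lemma 3.** (i) By (3), $Q(S,\pi)\,dF=\tilde Q(\tilde S,\pi)\,d\tilde F$, and both factors are positive. Hence
$$1-g(u)=\int_u^1\frac{Q(y,p(y))}{\tilde Q(g(y),p(y))}\,dy,$$
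which gives the first claim.

The probability $\Pr(X\le t,\delta=0)=1-\pi(t)-I(t)$ is the same in both structures. It is zero if $R(t)=1$. If $R(t)<1$, it is at least $\Pr(C\le t<T)=S(t)-\pi(t)>0$. This gives the second claim.

(ii) Let $t_c=\inf\{t:R(t)<1\}$ and $u_c=S(t_c)$. Before $t_c$ we have $S=\pi=\tilde S$ by (i). Hence $g(u_c)=u_c$, which is also true if $t_c=0$. Let $u_-=\inf S(J)$. Let $u_+$ be the largest number not exceeding $u_c$ such that, for almost every $u\in(u_-,u_+)$, (5) holds for all $0<p<\min\{u,g(u)\}$. By hypothesis $u_+>u_-$.

*Step 1: $g$ is analytic on $(u_-,u_+)$.* Locally, for a small fixed $p_0$, the absolutely continuous function $g$ solves
$$y'=Q(u,p_0)/\tilde Q(y,p_0).\tag{9}$$
The right side is analytic, and so is $g$. By continuity (5) holds for every $u\in(u_-,u_+)$, and $g'>0$ there.

*Step 2: $u_+=u_c$.* Suppose $u_+<u_c$. Take $p_0<\min\{u_+,g(u_+)\}$, and let $\gamma$ be the analytic solution of (9) near $u_+$ with $\gamma(u_+)=g(u_+)$. By uniqueness, $\gamma=g$ to the left of $u_+$. The function
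$$Q(u,p)-\tilde Q(\gamma(u),p)\gamma'(u)$$
is analytic on the connected open set of points with $u$ near $u_+$ and $0<p<\min\{u,\gamma(u)\}$. It vanishes for $u<u_+$, so it vanishes identically.

Since $u_+<u_c$, there is $v_*<1$ that bounds both $R$ and $\tilde R$ at $S^{-1}(u)$ for all $u$ near $u_+$. Thus $p(u)\le\min\{K(u,v_*),\tilde K(g(u),v_*)\}$. Together with $\pi>0$, this shows that near $u_+$ the values $p(u)$ stay in a compact subset of $(0,\min\{u_+,g(u_+)\})$. Consequently $\gamma$ solves
$$y'=Q(u,p(u))/\tilde Q(y,p(u))$$
near $u_+$. By (i), $g$ solves the same equation almost everywhere. The right side is measurable in $u$ and uniformly Lipschitz in $y$ near $g(u_+)$. Gronwall's inequality gives $g=\gamma$ on a neighbourhood of $u_+$. This contradicts the maximality of $u_+$.

*Step 3: $g(u)=u$ on $(u_-,u_c)$.* Suppose $g(u_1)>u_1$ at some point of this interval. Let $u_2\le u_c$ be the first fixed point of $g$ above $u_1$. For $v<1$ close to one and $u\in[u_1,u_2)$, we have $0<K(u,v)<u<g(u)$.

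By Lemma 1(ii), the curve $p=K(u,v)$ solves $dp/du=Q(u,p)$. By (5), as a function of $\tilde u=g(u)$ it solves $dp/d\tilde u=\tilde Q(\tilde u,p)$. Lemma 1(ii) for $\tilde K$ gives a constant $h(v)$ with
$$K(u,v)=\tilde K(g(u),h(v)),\qquad u_1\le u\le u_2,$$
where the endpoint $u_2$ is included by continuity.

Let $v\to1$. At $u=u_2$ we obtain $\tilde K(u_2,h(v))\to u_2$, which forces $h(v)\to1$. At $u=u_1$ we then obtain $u_1=g(u_1)$, a contradiction. The case $g(u_1)<u_1$ is excluded by exchanging the two structures, which replaces $g$ by $g^{-1}$ in (5).

Equation (5) now reads $Q=\tilde Q$ on an open set. Lemma 1(iii) gives $K=\tilde K$, and Lemma 2(ii) completes the proof. $\square$

**Proof of Proposition 1.** *Sufficiency.* Let $\pi(t_0|z_0)<\pi(t_0|z_1)$. By right-continuity this inequality holds on an interval $J=(t_0,t_0+\varepsilon)$. In particular $R(t|z_0)<1$ on $J$.

Take an equivalent structure. The function $g$ does not depend on $z$. Let $\mathcal Z_0$ be a countable dense subset of $\mathcal Z$. By Lemma 3(i), for almost every $u=S(t)\in S(J)$, (5) holds at $p=\pi(t|z)$ for all $z\in\mathcal Z_0$ simultaneously.

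By continuity and connectedness, these values are dense in the interval $(\pi(t|z_0),\pi(t|z_1))$, which lies in $(0,\min\{u,g(u)\})$. Both sides of (5) are analytic in $p$, so they agree on the whole of $(0,\min\{u,g(u)\})$. Lemma 3(ii), applied at $z_0$, shows that the structures coincide.

*Necessity.* If $\pi$ does not depend on $z$, then neither does $I$, by (3). Lemma 2(iii) gives an equivalent structure for every Clayton copula with $\theta>0$. Its margins do not depend on $z$, so it satisfies Assumption 3. $\square$

**Proof of Proposition 2.** By Assumption 4(i) and (ii), $\mu(z)=\mu(z')$ if and only if $I(t|z)/I(t|z')\to1$ as $t\downarrow0$. Equivalent structures therefore have the same level sets. If $\pi$ varies on one of them, Proposition 1 applied to that set gives $K=\tilde K$. Lemma 2(ii) then gives equality of the margins for all $z$.

Otherwise $\pi$, and by (3) also $I$, is constant in $z$ on each level set. The same is then true of the margins of the Clayton structures in Lemma 2(iii). For these structures $\tilde R(0|z)=1$ and $\tilde Q(\tilde S,\pi)=(\pi/\tilde S)^{1+\theta}\to1$ as $t\downarrow0$. Hence $I/\tilde F\to1$ and $\tilde F/F\to1$. They satisfy Assumption 4 with the same $\mu$ for every $\theta>0$, so the structure is not identifiable. $\square$

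**Proof of Proposition 3.** We start with an observation that is used in both parts. Take two distinct equivalent structures and fix $z$. Let $J^\circ$ be an open interval on which $R<1$, $S$ and $\tilde S$ are $C^\infty$, and $S'<0$. For $t\in J^\circ$ and $0<p<\min\{S(t),\tilde S(t)\}$ put
$$W(t,p)=Q(S(t),p)S'(t)-\tilde Q(\tilde S(t),p)\tilde S'(t).$$
By Lemma 3(i) and right-continuity, $W(t,\pi(t))=0$ on $J^\circ$.

Suppose all derivatives $\partial_p^jW(t,\pi(t))$ vanished at all continuity points of $\pi$. Then $W(t,\cdot)\equiv0$ at those points, and Lemma 3(ii) would make the structures equal. So there is a least $j\ge1$ for which this fails, at a continuity point $t_0$ say. Using right-continuity again,
$$\partial_p^{j-1}W(t,\pi(t))=0\ \text{ on }J^\circ,\qquad \partial_p^{j}W(t_0,\pi(t_0))\neq0.\tag{10}$$

(a) On the given interval $R<1$, since otherwise $R$ would equal one on a subinterval. Shrink the interval so that $S'<0$. If a distinct equivalent structure existed, $W$ would be jointly analytic. By (10) and the implicit function theorem, $\pi$ would be analytic near $t_0$. So would $R=v(S,\pi)$, contrary to the hypothesis.

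(b) Subscripts denote the value of $z$. Suppose $R_1\in C^\infty(J)$ is constant on no subinterval, so that $R_1<1$ on the interior $J^\circ$. Suppose also that a distinct equivalent structure exists.

Since $I(t|1)/I(t|0)\to e^\beta$, we have $\tilde\beta=\beta$. By Lemma 3(i),
$$\tilde S_0'=S_0'\,Q(S_0,\pi_0)/\tilde Q(\tilde S_0,\pi_0)\quad\text{on }J^\circ.\tag{11}$$
Thus $\tilde S_0$ and $\tilde S_1=\tilde S_0^{\exp\beta}$ are $C^\infty$ there. We obtain (10) for $z=1$, and by continuity $t_0$ can be taken rational.

Choose an integer $M\ge j$ with the following two properties at $t_0$.

- $|\partial_p^jW(t_0,\pi_1)|\ge1/M$ and $\tilde Q(\tilde S_0,\pi_0)\ge1/M$.
- For each $l$, the number $M^{l+1}l!$ bounds the partial derivatives of order $l$ of $\tilde Q$ at $(\tilde S_0,\pi_0)$ and $(\tilde S_1,\pi_1)$, and of $Q$ and $v$ at $(S_1,\pi_1)$.

Such an $M$ exists by analyticity. Repeated differentiation of (11) bounds each derivative of $\tilde S_0$ at $t_0$. This bounds each derivative of $\tilde S_1$, and each partial derivative of $W$ at $(t_0,\pi_1(t_0))$. Implicit differentiation of (10) then bounds each derivative of $\pi_1$, and hence of $R_1=v(S_1,\pi_1)$.

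These bounds depend only on the order, on $t_0$ and $M$, and on the fixed objects $K,\beta,S_0,R_0$. So there are positive numbers $c_l(t_0,M)$ such that $R_1$ belongs to
$$\mathcal M_{t_0,M}=\{f\in C^\infty(J):|f^{(l)}(t_0)|\le c_l(t_0,M)\text{ for all }l\ge1\}.$$

We finish with the category argument of Morgenstern (1954). The set $\mathcal M_{t_0,M}$ is closed. It has empty interior, because a basic neighbourhood in $C^\infty(J)$ restricts only finitely many derivatives. Let $\mathcal M$ be the union of these sets over rational $t_0\in J^\circ$ and integers $M$. It is meagre, and it also contains every function that is constant on a subinterval. Hence $R_1\notin\mathcal M$ implies identifiability. $\square$

**Proof of Proposition 4.** By the Arzelà–Ascoli theorem, $\Theta$ is compact in the supremum norm. Convergence of $(\vartheta,z)$ implies, through (1), weak convergence of $(T\wedge\bar t,C\wedge\bar t)$.

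The boundary of $\{T\le t,T<C\}$ lies in $\{T=t\}\cup\{T=C\le t\}$. This set is null: $S$ and $R$ are continuous, and a tie requires $V=R(S^{-1}(U))$, which has probability zero by the proof of Lemma 2(i). Thus $I_\vartheta(t|z)$ and $\pi_\vartheta(t|z)$ are continuous in $(\vartheta,z)$. They are also continuous in $t$.

Each summand of the criterion is therefore bounded and continuous in $\vartheta$. Its expectation exceeds the value at the true structure by
$$E\int_0^{\bar t}\big[(\pi_\vartheta-\pi)^2+(I_\vartheta-I)^2\big](t|Z)\,dt.$$
By continuity this is zero only for equivalent structures. By Proposition 1 the minimiser is unique. Wald's consistency theorem (van der Vaart, 1998, Theorem 5.14) gives the result. $\square$

**Proof of Proposition 5(i).** Throughout, $n$ is large and $c$ denotes positive constants that depend only on $(r,\rho,L)$. We write $a\lesssim b$ if $a\le c(\log n)^cb$. In particular $k\lesssim1$.

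*Step 1: binning.* By Chernoff's bound, all bin sizes satisfy $n_j\ge n/(2Lm)$ except with probability $O(1/n)$. We condition on bin labels with this property. Let $\pi_j$ and $I_j$ be the conditional means of $\pi(\cdot|Z)$ and $I(\cdot|Z)$ in bin $j$. We ignore the countably many $t$ at which some $\pi_j$ jumps, because $\Lambda$ has no atoms.

By (6), the cumulative cause-specific hazard $A_j$ of bin $j$ satisfies
$$dA_j=\bar q_j\,d\Lambda,\qquad \bar q_j(t)=E[\pi(t|Z)q_t(\pi(t|Z))\mid\text{bin }j]/\pi_j(t).$$
Assumption 5 gives $F\le D\le Ld$ and $d\Lambda\le L\,dF$. It also shows that $\pi(t|\cdot)$ varies by at most $L^2d/m$ within a bin. We have $|q_t|\le c$, and Cauchy's estimate gives $|q_t''|\le c/d$ on $x_t^{-1}(\mathcal E_{(r+\rho)/2})$. A second order expansion of $pq_t(p)$ at $\pi_j$ yields
$$|\bar q_j-q_t(\pi_j)|\le c\,m^{-2}.\tag{12}$$

Put $e_j(t)=\hat\pi_j(t)-\pi_j(t-)$ and $\varepsilon=n^{-1/3}\log n$. Let $\Omega_t=\{\max_j|e_j(t)|\le\varepsilon\}$, whose indicator is predictable. By the Dvoretzky–Kiefer–Wolfowitz inequality, $\Omega=\bigcap_t\Omega_t$ has probability $1-O(1/n)$. On $\Omega$,
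$$\hat\Lambda(t)-\Lambda(t)=N(t)+\int_0^t\Big(\sum_j\hat w_j\bar q_j-1\Big)d\Lambda,\qquad N(t)=\sum_j\int_0^t1_{\Omega_s}\hat w_j\,d(\hat A_j-A_j).\tag{13}$$
In Steps 2–4 we work on $\Omega_t$.

*Step 2: times with $\hat d\le n^{-1/4}$.* Since $\pi_1-\pi_m\ge d(1-2L^2/m)$, we have $d\le2n^{-1/4}$. Hence $|\bar q_j-1|\le LD\le cn^{-1/4}$. These times satisfy $F(t)\le cn^{-1/4}$ and the weights equal $1/m$. Their contribution to the integral in (13) is at most $cn^{-1/2}$.

*Step 3: the weights when $\hat d>n^{-1/4}$.* Now $d\ge n^{-1/4}/2$, so $\varepsilon/d\lesssim n^{-1/12}$. Put $x_j=x_t(\pi_j)$, $\hat x_j=x_t(\hat\pi_j)$ and $\hat x=x_t(\hat p)$. The points $x_j$ divide $[-1,1]$ into gaps of length at most $c/m$, and $|\hat x_j-x_j|\le2\varepsilon/d$.

Under $x_t$, the endpoints of (8) become $-1+o(k^{-2})$ and $x_r+k^{-2}+o(k^{-2})$. So (8) contains $S(t)$, and
$$|\hat p(t)-S(t)|\le|\hat\Lambda(t-)-\Lambda(t)|.\tag{14}$$
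The Chebyshev polynomials $\mathsf T_l$ satisfy, for all $l$,
$$|\mathsf T_l(\hat x_j)|\le(1+c/k)^l,\qquad|\mathsf T_l(\hat x)|\le r^l(1+c/k)^l.\tag{15}$$

Let $B=(\mathsf T_0,\dots,\mathsf T_k)^\top$ and $\Gamma=m^{-1}\sum_jB(x_j)B(x_j)^\top$. Define $\hat\Gamma$ in the same way from the $\hat x_j$. For a unit vector $a$, the polynomial $a^\top B$ has supremum norm at least $2^{-1/2}$ on $[-1,1]$, by orthogonality. By Markov's inequality for polynomials, its modulus is at least half that norm on an interval of length $1/(2k^2)$. This interval contains at least $m/(ck^2)$ of the $x_j$. Hence $\|\Gamma^{-1}\|\le ck^2$.

For $l\le k$ we have $|\mathsf T_l'|\le ck^2$ on $[-1-k^{-2},1+k^{-2}]$. So $\|B(\hat x_j)-B(x_j)\|$ and $\|\hat\Gamma-\Gamma\|$ are $\lesssim\varepsilon/d$, and $\hat\Gamma$ is invertible. The weights are $\hat w_j=m^{-1}B(\hat x)^\top\hat\Gamma^{-1}B(\hat x_j)$, and
$$|\hat w_j|\lesssim\frac{r^k}{m},\qquad\Big|\hat w_j-\frac1mB(\hat x)^\top\Gamma^{-1}B(x_j)\Big|\lesssim\frac{r^k\varepsilon}{md}.\tag{16}$$

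*Step 4: the integrand when $\hat d>n^{-1/4}$.* Write $\sum_j\hat w_j\bar q_j-1$ as
$$\sum_j\hat w_j[\bar q_j-q_t(\pi_j)]+\sum_j\hat w_j[q_t(\pi_j)-q_t(\hat\pi_j)]+\Big[\sum_j\hat w_jq_t(\hat\pi_j)-q_t(\hat p)\Big]+[q_t(\hat p)-q_t(S(t))].$$
We bound the modulus of each term. The first is $\lesssim r^km^{-2}$ by (12) and (16).

For the second, use $q_t(\hat\pi_j)-q_t(\pi_j)=q_t'(\pi_j)e_j+O(\varepsilon^2/d)$. By (16) the term is $\lesssim r^k(\|\xi(t)\|+\varepsilon^2/d)$, where
$$\xi(t)=\frac1m\sum_jB(x_j)q_t'(\pi_j)e_j(t).$$
The coefficients in $\xi$ are nonrandom, and the $e_j(t)$ are independent and centred with variance at most $1/n_j$. Thus $E\|\xi(t)\|\lesssim n^{-1/2}$.

For the third, recall that a function holomorphic and bounded by $c$ on $\mathcal E_\rho$ has Chebyshev coefficients of modulus at most $2c\rho^{-l}$ (Trefethen, 2013, Theorem 8.1). Least squares reproduces the terms of $q_t\circ x_t^{-1}$ up to degree $k$ exactly. By (15), the remainder is at most $c\rho^{-k}$ at each $\hat x_j$ and at most $c(r/\rho)^k$ at $\hat x$. So the third term is $\lesssim(r/\rho)^k$.

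The fourth term is at most $L|\hat\Lambda(t-)-\Lambda(t)|$ by (14).

*Step 5: conclusion.* The weights are predictable, so $N$ is a martingale. On $\Omega_s$ at least $n_j/(2L)$ units are at risk in bin $j$, and $|\hat w_j|\lesssim r^k/m$ in both cases above. The predictable variation of $N$ is therefore $\lesssim\sum_jr^{2k}/(m^2n_j)\lesssim r^{2k}/n$. Doob's inequality gives $E\sup_t|N(t)|\lesssim r^kn^{-1/2}$.

Since $F\le Ld$, the integral of $1/d$ with respect to $\Lambda$ over $\{d\ge n^{-1/4}/2\}$ is at most $c\log n$. Also, $m^{-2}$ and $\varepsilon^2$ are $o(n^{-1/2})$. On $\Omega$, (13) now gives
$$|\hat\Lambda(t)-\Lambda(t)|\le Y+L\int_0^t|\hat\Lambda(s-)-\Lambda(s)|\,d\Lambda(s),$$
where $Y$ does not depend on $t$ and
$$EY\lesssim r^kn^{-1/2}+(r/\rho)^k\le c\,n^{-\kappa}.$$
As $\Lambda\le\log L$, Gronwall's inequality yields $\sup_t|\hat S-S|\le\sup_t|\hat\Lambda-\Lambda|\le cY$ on $\Omega$. On the exceptional events the error is at most one. $\square$

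The lower bound and the examples use the following construction.

**Lemma 4.** *Let $\Phi$ be $C^\infty$ on $[0,1]^2$ with $\Phi(0,v)=\Phi(s,0)=0$, $\Phi(1,v)=v$ and $\Phi_{sv}>0$. Put $g(s)=\Phi(s,1)$, $S(t)=g(e^{-t})$ and $K(u,v)=\Phi(g^{-1}(u),v)$. Then $K$ is a $C^\infty$ copula with bounded positive density. It satisfies Assumption 1(ii) if $\Phi$ is a polynomial. For any $R$, with $s=e^{-t}$,*
$$\pi(t|z)=\Phi(s,R(t|z)),\qquad dI(t|z)=s\,\Phi_s(s,R(t|z))\,dt.$$

**Proof.** $\Phi$ is a distribution function with positive density and margins $g$ and the identity. Since $g'>0$ on $[0,1]$, $g^{-1}$ is $C^\infty$, and it is analytic if $g$ is. The formulas follow from (1) and the argument for (3), because $K_1(g(s),v)g'(s)=\Phi_s(s,v)$. $\square$

**Proof of Proposition 5(ii).** Take $k$ as in part (i) and let $Z$ be uniform. Define
$$x_*=x_r-\frac1k,\qquad x(v)=x_*(2v-1),\qquad v_z=\frac12+\frac{1-2z}{2x_*},\qquad P(v)=\frac{\mathsf T_k(x(v))}{k^2\rho^{k}}.$$
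Let $R(t|z)=v_z$ for all $t<\bar t$. For $\sigma\in\{0,1\}$ apply Lemma 4 to
$$\Phi^\sigma(s,v)=sv\{1+\sigma(1-s)P(v)\}.$$

Let $\mathcal D$ be the convex set of complex $v$ for which $x(v)$ is within $2/k$ of $\mathcal E_\rho$. It contains $[0,1]$. Within distance $3/k$ of $\mathcal E_\rho$ we have $|\mathsf T_k|\le c\rho^k$. With Cauchy's estimate this gives
$$|P|\le ck^{-2},\qquad |P'|\le ck^{-1}\qquad\text{on }\mathcal D.\tag{17}$$
Hence $\Phi^\sigma_{sv}=1+O(1/k)>0$, and Lemma 4 applies. Since $x(v_z)=1-2z$ and $x(1)=x_*$, we also have
$$|P(v_z)|\le\rho^{-k},\qquad c^{-1}k^{-2}(r/\rho)^k\le P(1)\le(r/\rho)^k.\tag{18}$$

*Both structures satisfy Assumption 5.* The quantities $\pi$, $D$ and $-\partial_z\pi=\Phi_v^\sigma/x_*$ lie between positive constants that depend only on $r$ and $\bar t$. This gives (i) and (ii) for large $L$.

By (18), $x_t(p)=x(p/s)+O(\rho^{-k})$ uniformly for bounded complex $p$. So $x_t(S(t))=x_*+o(1/k)\le x_r$, which is (iii).

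For (iv), let $x_t(p)\in\mathcal E_\rho$. Then $x(p/s)$ is within $1/k$ of $\mathcal E_\rho$. By (17), the map $v\mapsto p/s-\sigma(1-s)vP(v)$ is a contraction of $\mathcal D$ into itself. Its fixed point $v(p)$ solves $\Phi^\sigma(s,v)=p$. It is holomorphic in $p$ with bounded derivative, and it equals the solution in $[0,1]$ when $p\in[\pi(t|1),S(t)]$. We have
$$q_t(p)=\frac{\chi(v(p))}{\chi(1)},\qquad\chi(v)=\frac{s\Phi^\sigma_s(s,v)}{\Phi^\sigma(s,v)}=\frac{1+\sigma(1-2s)P(v)}{1+\sigma(1-s)P(v)}.$$
By (17), $q_t$ is holomorphic with $|q_t'|=O(1/k)$, which is (iv).

*The two structures cannot be distinguished.* Given $z$, an observation is censored at zero with probability $1-v_z$ under both. It is a failure at $t$ with density $sv_z\{1+\sigma(1-2s)P(v_z)\}$. It survives the follow-up with probability $\Phi^\sigma(e^{-\bar t},v_z)$.

By (18), the likelihood ratio of one observation differs from one by at most $\rho^{-k}\le n^{-1/2}$. The Kullback–Leibler divergence between the two samples is therefore at most one. The two values of $S(t_0)$ differ by $e^{-t_0}(1-e^{-t_0})P(1)$. By (18) this is at least a constant multiple of $(\log n)^{-2}n^{-\kappa}$. Le Cam's two-point bound (Tsybakov, 2009, Theorem 2.2) completes the proof. $\square$

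## S.II: Counterexamples

In Examples 1 and 2, the first structure has independent risks with $S(t)=e^{-t}$ and $R(t|z)=e^{-zt}$. The second has the same $R$ and is given by Lemma 4 with a small $\epsilon>0$.

**Example 1 (Finite support).** Let $\mathcal Z=\{1,\dots,l\}$ and
$$\Phi(s,v)=sv+\epsilon\,s(1-s)v\prod_{j=1}^l(v-s^j)^2.$$
On each curve $v=s^z$ we have $\Phi=sv$ and $\Phi_s=v$, so the structures are equivalent. Both copulas are analytic, but $\tilde S(t)=\Phi(e^{-t},1)>e^{-t}$ for all $t>0$. For $l=2$, after relabelling $z$, both structures belong to the model of Proposition 3(b) with $\beta=0$.

**Example 2 (Smooth copula).** Let $\mathcal Z=[1,2]$ and $\Phi(s,v)=sv+\epsilon a(s)b(v)$. Here $a\not\equiv0$ is smooth with support in $(1/4,1/2)$, and $b$ is smooth with $b=0$ on $[0,3/4]$ and $b(1)=1$. The perturbation vanishes near the set $\{v\le s\}$, which contains all the curves $v=s^z$. The structures are therefore equivalent. They meet every condition of Proposition 1 except analyticity of the second copula, and $\tilde S\ne S$.

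**Example 3 (Dependence at short durations).** Let $\mathcal Z=[0,1]^2$, let $\beta$ and $\gamma$ be linearly independent, and let $\alpha$ be large. Take independent risks with constant hazards $e^{z^\top\beta}$ and $\alpha e^{z^\top\gamma}-e^{z^\top\beta}$. Then $\pi(t|z)=\exp(-\alpha te^{z^\top\gamma})$ varies on level sets of $z^\top\beta$. Lemma 2(iii) with $\psi(u)=(\log u)^2$ gives an equivalent Gumbel structure with
$$\tilde S(t|z)=\exp\big(-\sqrt\alpha\,t\,e^{z^\top(\beta+\gamma)/2}\big).$$
This is again a Cox model, with a different index. It satisfies Assumptions 1, 2, 4(i) and 4(iii), so Assumption 4(ii) cannot be dropped from Proposition 2.
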